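\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{basicassumption}{Basic Assumption}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\newcommand{\QED}{\hfill{\it Q.E.D.}}

\begin{document}

\title{\bf Supermodular Information Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies information design in games with strategic complements, on arbitrary networks and without parametric assumptions on the prior.
Best responses may be linear, capped, or binary, and the designer's objective need not be quadratic.
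We show that the problem is exactly equivalent to a concave program that involves only one marginal distribution per agent and state.
An optimal information structure couples these marginals comonotonically and then adds independent noise.
The program can be solved approximately in polynomial time from samples of the prior.
With linear best responses, this gives a fully polynomial approximation scheme, whereas none exists under strategic substitutes unless $\mathrm P=\mathrm{NP}$.
In linear games with complements and a prior that has a density and finite variance, the welfare-optimal outcome is unique, noise-free, state-identifiable, and monotone in every agent's shock.
\end{abstract}

\section{Introduction}

A designer who informs many interacting agents chooses a joint distribution of the state and all of their actions.
The incentive constraints on this distribution are linear \citep{bm2016}, but its dimension grows exponentially with the number of agents.
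\citet{mu2025} overcome this obstacle when best responses are linear, the objective is quadratic, and the state is Gaussian (LQG).
Only covariances then matter, and the problem becomes a semidefinite program (SDP).
For other priors, the SDP is only an upper bound, and it does not say which signals to send.

We show that complementarity can take the place of normality.
In our model, each agent responds to her expected marginal return, which increases with the responses of the others.
Returns and the designer's objective are supermodular, and they are convex in each agent's response on either side of a threshold.
This covers the network game of \citet{bcz2006} with positive spillovers, together with its variants with capacity constraints, fixed costs, or binary actions.
The designer may maximize welfare, total activity, or the probability that agents reach given targets.

Our first result is an exact reduction (Theorem~\ref{thm_main}).
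The designer needs to choose only the distribution of each agent's recommendation in each state, and these marginals solve a concave program.
Given the marginals, one uniform random number coordinates all agents.
Each recommendation is then passed through a separate noisy channel.

Two ideas drive the reduction.
Complementarity suggests making recommendations as positively dependent as possible.
Doing so destroys obedience, however, because it changes what each recommendation says about the others.
We therefore weaken obedience to \emph{tail obedience}, which asks only that recommendations above any given level not be too high on average.
This condition survives the rearrangement.
We then show that the weakening is free.
An agent who underreacts to her signal can be made obedient by garbling it, and the garbling can be chosen so that it hurts neither the designer nor the incentives of the other agents.

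Our second result is computational (Theorem~\ref{thm_alg}).
Nearly optimal signals can be generated in time polynomial in the number of agents and the inverse accuracy, using only samples from the prior.
In general, the guarantee refers to an approximate equilibrium.
With linear best responses, it refers to the exact and unique equilibrium (Corollary~\ref{cor_linear}).
In that case, dropping any one of complementarity, supermodularity, or the convexity condition makes approximation NP-hard, even with two states (Proposition~\ref{prop_hard}).

Finally, we show that the qualitative conclusions of the LQG theory of welfare maximization do not depend on normality (Proposition~\ref{prop_welfare}).
In linear games, optimal actions jointly reveal the state for every network and every prior with finite variance.
With complements and a prior that has a density, they are a uniquely determined nondecreasing function of the state.

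\medskip

{\it Related literature.}
The covariance approach is due to \citet{bm2013}, \citet{bhm2015}, and \citet{mu2025}.
Beyond Gaussian priors, the closest work with continuous actions is \citet{sy2026}, who extend the duality of \citet{kolotilin2018} to games.
They verify optimality by exhibiting multipliers, and they solve symmetric linear-quadratic games in this way.
Our dual problem has the form of theirs.
What we add is that the multipliers can be restricted to nondecreasing functions, which makes the problem tractable without symmetry or a conjectured solution.

Optimizing over correlated equilibria is NP-hard in many succinctly described games \citep{pr2008}.
Positive results for private signals cover binary actions without externalities \citep{ab2019,dx2017} and populations with few types of agents \citep{sgk2024}.
For binary actions with complementarities, \citet{cd2020} derive optimal threshold signals in networks, and \citet{mot2024} study the smallest equilibrium.
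Building on the latter, \citet{fc2026} obtain a polynomial-size linear program for binary actions on undirected networks.
Both \citet{ab2019} and \citet{fc2026} use comonotone couplings.
With two actions, the relevant constraint is already a tail constraint, so the difficulty addressed here does not arise.
We know of no earlier polynomial-time scheme for continuous actions with general networks and priors.

Our garbling lemma extends Proposition~1 of \citet{ss2020}, which characterizes second-order expectations in rating design by majorization; see also \citet{kms2021}.
We drop their comonotonicity requirement and keep the noise from crossing a prescribed threshold.
As in their proof, we use randomized pooling and then pass to a limit.
The rearrangement inequality is due to \citet{lorentz1953} and \citet{tchen1980}, and its use in optimization to \citet{lovasz1983} and \citet{bach2019}.
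The device of hiding the true state among samples comes from \citet{dx2016}.

\medskip

{\it Organization.}
Section~\ref{sec_ex} previews the reduction in a linear network game.
Sections~\ref{sec_model} and~\ref{sec_main} contain the general model and the two theorems.
Section~\ref{sec_network} returns to linear networks, and Section~\ref{sec_disc} discusses scope.
All proofs are in the appendices.

\section{Leading example}\label{sec_ex}

Each agent $i\in[n]\equiv\{1,\ldots,n\}$ chooses $a_i\in\R$ and receives
\begin{equation}\label{eq_lq}
u_i=a_i\phi_i(a_{-i},\theta)-\frac{a_i^2}{2},
\qquad
\phi_i(a_{-i},\theta)=\theta_i+\sum_{j\ne i}g_{ij}a_j .
\end{equation}
Given her signal $\eta_i$, she plays $a_i=\E[\phi_i\mid\eta_i]$.
Hence $\E u_i=\E a_i^2/2$, and we measure welfare by $\sum_i\E a_i^2$.

Covariances do not determine the value of this problem.
Let $n=2$, $g_{12}=g_{21}=2/5$, and $\theta=(\omega,-\omega)$, where $\omega$ has mean zero and variance one.
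With $S=a_1-a_2$, the equilibrium conditions read
$\frac35a_1=\E[\omega-\frac25S\mid\eta_1]$ and $-\frac35a_2=\E[\omega-\frac25S\mid\eta_2]$.
Multiplying them by $a_1$ and $-a_2$ and adding gives
\[
\E[a_1^2+a_2^2]=\tfrac{25}{24}-\tfrac23\E\bigl(S-\tfrac54\omega\bigr)^2 .
\]
The last term vanishes if and only if $\E[\omega\mid\eta_1]+\E[\omega\mid\eta_2]=\frac32\omega$.
For Gaussian $\omega$, this is achieved by the signals $\omega\pm\xi/\sqrt3$, where $\xi$ is an independent standard normal variable.
The SDP value is thus $25/24$.
For $\omega=\pm1$, the same equation forces each posterior mean to have the sign of $\omega$.
Both agents then know $\omega$, and their posterior means sum to $2\omega$, a contradiction.
So the SDP bound is not attained, and a different program is needed.

To describe that program, suppose that $g_{ij}\ge0$ and $0\le\theta_i\le1-\sum_jg_{ij}$, so that actions can be confined to $[0,1]$.
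Let $p_i(s,\theta)$ be the probability that agent $i$'s recommendation is at least $s$ in state $\theta$.
Theorem~\ref{thm_main} implies that maximal welfare equals the maximum of $\sum_i\E\int_0^12s\,p_i(s,\theta)\,ds$ over such survival functions, subject to
\begin{equation}\label{eq_explicit}
\E\Bigl[(\theta_i-s)p_i(s,\theta)-\int_s^1p_i(r,\theta)\,dr
+\sum_{j\ne i}g_{ij}\int_0^1\min\{p_i(s,\theta),p_j(r,\theta)\}\,dr\Bigr]\ge0
\end{equation}
for all $i$ and $s$.
No joint distribution of actions appears, and the left-hand side is concave in $p$.
With finitely many states and a grid of actions, this is a linear program of polynomial size.

\section{Model}\label{sec_model}

Vectors are ordered coordinatewise, with meet $\wedge$ and join $\vee$.
A function $f$ is \emph{supermodular} if $f(x\wedge x')+f(x\vee x')\ge f(x)+f(x')$ for all $x,x'$.
It is \emph{right-continuous} if $f(x^k)\to f(x)$ whenever $x^k\ge x$ and $x^k\to x$.
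We write $r_+=\max\{r,0\}$ and $r_-=\max\{-r,0\}$.

\subsection{Setup}

The state $\theta$ lies in a Polish space $\Theta$ and has prior $\mu$.
Agent $i$'s behavior is summarized by her expected marginal return $x_i\in[0,1]$, which we call her \emph{response}.
Her realized marginal return is $T_i(x_{-i},\theta)\in[0,1]$, and the designer receives $v(x,\theta)\in[0,1]$.
Fix thresholds $t_1,\ldots,t_n\in[0,1]$.

\begin{definition}
A bounded Borel function $f(x,\theta)$ is \emph{regular} if, for every $\theta$, it is nondecreasing and supermodular in $x$, and it is convex in each coordinate $x_j$ on $[0,t_j]$ and on $[t_j,1]$.
\end{definition}

\begin{basicassumption}
The functions $v,T_1,\ldots,T_n$ are regular.
\end{basicassumption}

A regular function may have a concave kink or an upward jump at $t_j$.
It is right-continuous in each coordinate.
By monotonicity, it is therefore right-continuous and upper semicontinuous in $x$.

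\begin{example}\label{ex_games}
Let $u_i=a_i\phi_i(a_{-i},\theta)-c_i(a_i)$, where $\phi_i$ is as in \eqref{eq_lq} and $g_{ij}\ge0$.
Let $b_i(x_i)$ be the largest maximizer of $a_ix_i-c_i(a_i)$.
Then $T_i=\theta_i+\sum_jg_{ij}b_j(x_j)$, and bounded returns can be rescaled to $[0,1]$.
The functions $T_i$ are regular if each $b_j$ takes one of the following forms:
\begin{enumerate}[\rm i).]
\item $b_j(x)=x$ (quadratic cost);
\item $b_j(x)=\min\{x_+,t_j\}$ (quadratic cost, with actions restricted to $[0,t_j]$);
\item $b_j(x)=x\1\{x\ge t_j\}$ (quadratic cost, nonnegative actions, and a fixed cost of entry);
\item $b_j(x)=\1\{x\ge t_j\}$ (binary actions).
\end{enumerate}
Regular objectives include total activity $\sum_ib_i(x_i)$ and any nondecreasing supermodular function of the set $\{i:x_i\ge t_i\}$.
When actions are nonnegative, they also include welfare, which is represented by $\sum_i\max_{a_i}\{a_ix_i-c_i(a_i)\}$.
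\end{example}

\subsection{Bayes Nash equilibrium}

An \emph{information structure} is a joint distribution of $\theta\sim\mu$ and private signals $\eta_1,\ldots,\eta_n$.
A \emph{profile} $x$ consists of $\eta_i$-measurable random variables $x_i\in[0,1]$.
It is an \emph{$\varepsilon$-equilibrium} if
\[
\E\bigl|x_i-\E[T_i(x_{-i},\theta)\mid\eta_i]\bigr|\le\varepsilon,\qquad\forall i\in[n],
\]
and an \emph{equilibrium} if this holds with $\varepsilon=0$.
In an $\varepsilon$-equilibrium, each agent best responds to a return that she misjudges by at most $\varepsilon$ on average.
The next lemma is a version of the usual monotone iteration \citep{vives1990}.

\begin{lemma}\label{lem_sub}
Fix an information structure and a profile $y$, and let $e_i=(y_i-\E[T_i(y_{-i},\theta)\mid\eta_i])_+$.
If $\E e_i\le\varepsilon$ for all $i$, where $\varepsilon\ge0$, then there is an $\varepsilon$-equilibrium $x\ge y$.
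\end{lemma}

Taking $y=0$ shows that equilibria exist.
The lemma also shows that the designer loses nothing from the selection of largest best responses in Example~\ref{ex_games}.

\subsection{Information design}

The designer chooses an information structure and an equilibrium $x$ under it:
\begin{equation}\label{P}
v^{\rm p}\equiv\sup\E[v(x,\theta)].\tag{P}
\end{equation}
An \emph{outcome} is a distribution of $(x,\theta)$ on $[0,1]^n\times\Theta$ whose marginal on $\Theta$ is $\mu$.

\begin{definition}
Let $h_{is}(x,\theta)=\1\{x_i\ge s\}\,(T_i(x_{-i},\theta)-x_i)$.
An outcome is \emph{tail-obedient} if $\E h_{is}\ge0$ for all $i\in[n]$ and $s\in[0,1]$.
\end{definition}

Equilibrium outcomes satisfy these conditions with equality.
Each $h_{is}$ is right-continuous and supermodular in $x$.
Indeed, $\1\{x_i\ge s\}T_i$ is a product of nonnegative, nondecreasing, supermodular functions, and the remaining term depends on one coordinate only.

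\section{Main results}\label{sec_main}

The key step concerns a single agent.
It shows that a recommendation satisfying the tail conditions can be garbled into one that is never too high, without lowering its mean or moving it across a threshold.

\begin{lemma}\label{lem_noise}
Let $t\in\R$, and let $z$ and $T$ be integrable real random variables such that
\[
\E[(T-z)\1\{z\ge s\}]\ge0,\qquad\forall s\in\R.
\]
Then there is a Markov kernel such that a draw $y$ from it given $z$, conditionally independent of everything else, is integrable and satisfies almost surely:
\begin{enumerate}[\rm (a)]
\item $\E[y\mid z]\ge z$;
\item $y\ge t$ if $z\ge t$, and $y\le t$ if $z<t$;
\item $\E[T\mid y]\ge y$.
\end{enumerate}
If $z$, $T$, and $t$ lie in $[0,1]$, then $y$ can be taken in $[0,1]$.
\end{lemma}

For instance, let $T\in\{0,1\}$ be a fair coin, $z=0.4+0.2T$, and $t=0.6$.
The recommendation $z$ reveals $T$ but barely reacts to it.
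Leave $0.6$ unchanged, and replace $0.4$ by $0.6$ with probability $2/3$ and by $0$ otherwise.
Then $\E[y\mid z]=z$ and $\E[T\mid y]=y$.

For distributions $\nu=(\nu_1,\ldots,\nu_n)$ on $[0,1]$ with quantile functions $q_1,\ldots,q_n$, define
\[
\hat f(\nu,\theta)\equiv\int_0^1f(q_1(u),\ldots,q_n(u),\theta)\,du .
\]
This is the expectation of $f$ under the comonotone coupling of $\nu$.
Consider the following problem over measurable maps $\theta\mapsto\nu(\theta)$:
\begin{equation}\label{C}
\max_\nu\ \E[\hat v(\nu(\theta),\theta)]
\quad\text{subject to}\quad
\E[\hat h_{is}(\nu(\theta),\theta)]\ge0,\quad\forall i,s.\tag{C}
\end{equation}
Its dual is
\begin{equation}\label{D}
\inf_{\lambda}\ \E\Bigl[\max_{x\in[0,1]^n}\Bigl\{v(x,\theta)+\sum_{i}\lambda_i(x_i)\bigl(T_i(x_{-i},\theta)-x_i\bigr)\Bigr\}\Bigr],\tag{D}
\end{equation}
where each $\lambda_i:[0,1]\to\R_+$ is continuous and nondecreasing.

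\begin{theorem}\label{thm_main}
The objective and the constraint functions in \eqref{C} are concave in $\nu$.
Problems \eqref{P} and \eqref{C} have solutions, and \eqref{P}, \eqref{C}, and \eqref{D} have the same value.
Moreover, every solution $\nu$ of \eqref{C} yields an optimal information structure as follows.
\begin{enumerate}[\rm i).]
\item Draw $U$ uniformly from $[0,1]$, and let $z_i$ be the $U$-quantile of $\nu_i(\theta)$.
\item Independently across agents, send agent $i$ the garbling of $z_i$ that Lemma~\ref{lem_noise} provides for $T=T_i(z_{-i},\theta)$ and $t=t_i$.
\end{enumerate}
\end{theorem}

Program \eqref{C} plays the role that the SDP plays for Gaussian priors, and its constraints reduce to \eqref{eq_explicit} in the leading example.
Because the multipliers in \eqref{D} are nondecreasing, the maximand there is supermodular in $x$.

We turn to computation.
Suppose that $v$ and each $T_i$ satisfy $|f(x,\theta)-f(x',\theta)|\le L\|x-x'\|_\infty$ whenever $\1\{x_j\ge t_j\}=\1\{x_j'\ge t_j\}$ for all $j$, where $L\ge1$.
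Jumps at the thresholds remain allowed.
The thresholds are rational, and the functions are given by oracles that return rational values at rational $x$.
Running times are also polynomial in the lengths of these numbers.

\begin{theorem}\label{thm_alg}
For every $\varepsilon\in(0,1/2)$, there is an information structure with the following properties.
\begin{enumerate}[\rm i).]
\item It has an $\varepsilon$-equilibrium that gives the designer at least $v^{\rm p}-\varepsilon$.
\item Given the realized state and $O(\varepsilon^{-2}\log(nL/\varepsilon))$ independent samples from $\mu$, its signals can be generated in expected time polynomial in $n$, $L$, and $1/\varepsilon$.
\end{enumerate}
If $\mu$ is given as a finite list of states and probabilities, a complete description of an information structure satisfying {\rm i)} can be computed deterministically in polynomial time.
\end{theorem}

The number of samples does not depend on the state space.
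For example, the theorem applies when agents have independent binary shocks, so that there are $2^n$ states.

\section{Applications to network games}\label{sec_network}

We return to the game \eqref{eq_lq}, with square-integrable $\theta\in\R^n$ and a possibly signed network $G=[g_{ij}]$ with zero diagonal.
Assume that either the matrix $[|g_{ij}|]$ has spectral radius below one or $2I-G-G^\top$ is positive definite.
Each information structure then has a unique square-integrable equilibrium, by contraction in the first case and by \citet{ui2016} in the second.
When $G\ge0$, the second condition implies the first, and we write
\[
k=(I-G)^{-1}\1,\qquad K=\max_ik_i
\]
for the Katz--Bonacich centralities and their maximum.
In that case, iterating best responses shows that, for fixed signals, the equilibrium is linear in $\theta$ and satisfies
\begin{equation}\label{eq_bound}
\|a_i\|_{L^p}\le k_i\max_j\|\theta_j\|_{L^p},\qquad p\in\{2,\infty\}.
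\end{equation}

\subsection{Tractability and its limits}

Linear best responses strengthen Theorem~\ref{thm_alg} in two ways.
The guarantee applies to the exact equilibrium, and the objective need not be monotone.

\begin{corollary}\label{cor_linear}
Let $G\ge0$ and $\theta\in[-1,1]^n$.
Suppose that, on $\prod_i[-k_i,k_i]$, the objective $v(a,\theta)$ is bounded, supermodular and $L$-Lipschitz in $a$, and convex in each $a_i$ on either side of a fixed threshold.
Then, from samples of $\mu$ and in expected time polynomial in $n$, $K$, $L$, and $1/\varepsilon$, one can generate signals whose unique equilibrium gives the designer at least $v^{\rm p}-\varepsilon$.
For a prior given as a finite list, such an information structure and an estimate of $v^{\rm p}$ within $\varepsilon$ can be computed deterministically in polynomial time.
\end{corollary}

Welfare satisfies these conditions, and for welfare the result reaches further.
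First, suppose that $G$ is \emph{balanced}, meaning that $\sigma_i\sigma_jg_{ij}\ge0$ for some signs $\sigma_i$.
Replacing $(a_i,\theta_i)$ by $(\sigma_ia_i,\sigma_i\theta_i)$ gives a nonnegative network and leaves welfare unchanged.
Strategic substitutes on bipartite networks, such as stars and even cycles, are therefore covered.
Second, unbounded states can be truncated.
Let $\theta^B$ be $\theta$ clipped to $[-B,B]^n$.
By \eqref{eq_bound}, replacing $\theta$ with $\theta^B$ changes welfare under any information structure by at most $2nK^2\max_j\|\theta_j\|_{L^2}\max_j\|\theta_j-\theta_j^B\|_{L^2}$.

None of the three structural hypotheses of the corollary can be dropped.

\begin{proposition}\label{prop_hard}
Let $\theta_1=\cdots=\theta_n$ be a fair random sign, let $G$ be symmetric with $\sum_j|g_{ij}|\le2/3$, and let $v$ be a quadratic polynomial whose terms involving actions have bounded coefficients.
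Approximating $v^{\rm p}$ within $10^{-6}/n$ is NP-hard in each of the following cases:
\begin{enumerate}[\rm i).]
\item $G\le0$, and $v$ is welfare;
\item $G\ge0$, and $v$ is additively separable and concave in $a$;
\item $G=0$, and $v$ is convex in $a$.
\end{enumerate}
\end{proposition}

In the Gaussian model, the SDP solves the welfare problem whatever the signs of the links.
For general priors, those signs separate tractable problems from hard ones.

\subsection{Welfare maximization}

Following \citet{mu2025}, call an outcome \emph{noise-free} if $a$ is almost surely a function of $\theta$, and \emph{state-identifiable} if $\theta$ is almost surely a function of $a$.
They establish both properties, and uniqueness, for welfare maximization under nondegenerate Gaussian priors.

\begin{proposition}\label{prop_welfare}
Let $\mu$ be any prior with finite variance, and let the designer maximize $\sum_iw_i\E u_i$, where all $w_i>0$.
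\begin{enumerate}[\rm i).]
\item For every network, every optimal outcome is state-identifiable.
\item If $G\ge0$, an optimal outcome exists.
If $(a,\theta)$ and $(a',\theta')$ lie in the support of any optimal outcome and $\theta_j<\theta_j'$ for all $j$, then $a\le a'$.
\item If $G\ge0$ and $\mu$ has a Lebesgue density, the optimal outcome is unique and noise-free, and each $a_i$ is almost surely a nondecreasing function of $\theta$.
\end{enumerate}
\end{proposition}

Parts ii) and iii) carry over to balanced networks after the change of signs above.

\section{Discussion}\label{sec_disc}

The LQG approach compresses a joint distribution into its covariance matrix.
Under complementarity, it can instead be compressed into its marginals.
We close with two further implications and the limits of the method.

\medskip

{\it Uncertain networks.}
The Basic Assumption does not restrict how the state enters returns.
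Both theorems therefore apply when the links $g_{ij}(\theta)\ge0$ are random and the designer informs agents about the network itself.

\medskip

{\it Comparing priors.}
Suppose that $T_i=\theta_i+\sum_jg_{ij}b_j(x_j)$ and that $v$ does not depend on $\theta$.
The maximand in \eqref{D} is then affine in $\theta$ and jointly supermodular in $(x,\theta)$, so its maximum over $x$ is convex and supermodular in $\theta$.
Hence the designer's value rises when the prior increases in the convex order or in the supermodular order.

\medskip

{\it Limits.}
When equilibria are multiple, our results concern the one the designer prefers.
Lemma~\ref{lem_noise} protects one threshold per agent, so games with three or more discrete actions are not covered in general.
We also do not determine the best approximation ratio achievable under strategic substitutes.

\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

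\section{Proofs of main results}

We first record the rearrangement inequality in the form needed for computation.

\begin{lemma}\label{lem_rearr}
Let $f:[0,1]^n\to\R$ be bounded, supermodular, and right-continuous.
If a random vector $x$ has marginals $\nu$, then $\E f(x)\le\hat f(\nu)$.
Consequently, $\hat f$ is concave.
For marginals on a finite grid $\prod_i\Gamma_i$, the function $\hat f$ is a minimum of finitely many affine functions, and one that is tight at a given $\nu$ can be found with at most $\sum_i|\Gamma_i|$ evaluations of $f$.
\end{lemma}

\begin{proof}
On a grid, the comonotone coupling of $\nu$ is supported on a chain.
Extend it to a maximal chain $c^0,\ldots,c^D$, whose $d$-th step raises coordinate $i_d$ to the next grid point.
Define
\[
\ell(x)=f(c^0)+\sum_{d=1}^D\bigl(f(c^d)-f(c^{d-1})\bigr)\1\{x_{i_d}\ge c^d_{i_d}\}.
\]
Then $\ell=f$ on the chain.
For any grid point $x$, write $f(x)=f(c^0)+\sum_d(f(x\wedge c^d)-f(x\wedge c^{d-1}))$.
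The $d$-th term is zero if $x_{i_d}<c^d_{i_d}$.
Otherwise it is at most $f(c^d)-f(c^{d-1})$, by supermodularity.
Thus $f\le\ell$.
Since $\E\ell$ is an affine function of the marginals, the claims for grids follow.

In general, round all coordinates up to multiples of $1/M$, which preserves comonotonicity, and let $M\to\infty$ using right-continuity.
Concavity holds because a mixture of couplings is a coupling of the mixed marginals.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem_sub}}

Let $\Phi_i(x)=\min\{1,\E[T_i(x_{-i},\theta)\mid\eta_i]+e_i\}$.
The map $\Phi$ is monotone and $\Phi(y)\ge y$.
Its iterates from the constant profile $\1$ therefore decrease to some $x\ge y$.
By right-continuity and dominated convergence, $x=\Phi(x)$.
Since $T_i\le1$, this gives $0\le x_i-\E[T_i(x_{-i},\theta)\mid\eta_i]\le e_i$.
\QED

\subsection*{Proof of Lemma~\ref{lem_noise}}

We start with finitely many recommendations, all on one side of the threshold.

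\begin{lemma}\label{lem_finite}
Let $t\le z_1<\cdots<z_d$, $\rho_k>0$, and $m_k\in\R$ satisfy $S_l\equiv\sum_{k\ge l}\rho_k(m_k-z_k)\ge0$ for all $l$.
Then there are finitely supported distributions $P_k$ on $[t,\infty)$, with means $z_k$, such that
\begin{equation}\label{eq_cal}
\sum_k\rho_kP_k(\{y\})(m_k-y)=0,\qquad\forall y>t .
\end{equation}
For rational data, they can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being vacuous.

\emph{Case 1: $z_1=t$, or $S_l=0$ for some $l\ge2$.}
If $z_1=t$, let $P_1=\delta_t$ and apply the induction hypothesis to $\{2,\ldots,d\}$.
If $S_l=0$, apply it separately to $\{1,\ldots,l-1\}$ and $\{l,\ldots,d\}$.
The tail sums within these sets are unchanged.

\emph{Case 2: Case 1 fails and $S_1=0$.}
If $d=1$, take $P_1=\delta_{z_1}$.
Otherwise, let $c$ be the common $\rho$-weighted mean of $z$ and $m$, and consider the dilation $z_k^\tau=c+\tau(z_k-c)$.
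As $\tau$ increases from $1$, the sum $S_1$ stays at zero, while $z_1^\tau$ and $S_2,\ldots,S_d$ strictly decrease at constant rates.
Stop at the first $\tau$ at which Case 1 applies, and let $P_k^\tau$ be the resulting distributions.
Put
\begin{equation}\label{eq_mix}
P_k=\tau^{-1}P_k^\tau+(1-\tau^{-1})\delta_c .
\end{equation}
This has mean $z_k$, and \eqref{eq_cal} holds because $\sum_k\rho_k(m_k-c)=0$.

\emph{Case 3: Case 1 fails and $S_1>0$.}
Dilate about $c=t$ instead.
All $S_l$ strictly decrease at constant rates, so we can stop when the first of them reaches zero.
Then Case 1 or Case 2 applies.
Define $P_k$ by \eqref{eq_mix}.
The added atom is at $t$ and does not affect \eqref{eq_cal}.

The recursion has at most $2d$ nonempty subproblems, each with at most two dilations.
After each dilation, the current vector is an affine image of the original one on an interval of indices.
This affine map is fixed by two conditions.
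Each of them either sends $t$ or an original $z_k$ to $t$, or sends the weighted mean of the original $z$ over an interval to that of $m$.
So these maps and the factors $\tau$ have polynomial length, as do the probabilities in \eqref{eq_mix}.
\end{proof}

Now let $z$ take finitely many values $z_1<\cdots<z_d$, on either side of $t$, with probabilities $\rho_k$.
Let $m_k=\E[T\mid z=z_k]$, and define $S_l$ as above, with $S_{d+1}=0$.
Lower $m_1$ until $S_1=0$, which leaves the other $S_l$ unchanged.
Apply Lemma~\ref{lem_finite} to the indices with $z_k\ge t$.
Apply its mirror image to those with $z_k<t$, which is permitted because $\sum_{k\le l}\rho_k(z_k-m_k)=S_{l+1}\ge0$.
We obtain $\E[y\mid z]=z$, property (b), and the equality in \eqref{eq_cal} for all $y\ne t$.
The left-hand side of \eqref{eq_cal}, summed over all $y$, equals $S_1=0$, so the equality also holds at $t$.
Restoring $m_1$ to its higher value gives (c).

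For general $z$, take increasingly fine finite partitions of $\R$ into left-closed, right-open intervals, with $t$ as an endpoint, that together generate the Borel sets.
Let $z^N$ be the mean of $z$ given its cell in the $N$-th partition.
Then $z^N\to z$ in $L^1$, the pair $(z^N,T)$ satisfies the hypothesis, and $z^N\ge t$ if and only if $z\ge t$.
The finite case gives $y^N$ with $\E[y^N\mid z]=z^N$, (b), and (c).

By (c), the variables $(y^N)_+$ are uniformly integrable.
Since $\E y^N=\E z$, the $y^N$ are bounded in $L^1$.
Along a subsequence, $(z,y^N)$ thus converges in distribution to some $(z,y)$ with $y$ integrable.
We take the kernel to be the conditional law of $y$ given $z$.
As the law of $z$ is fixed,
\[
\E[g(z)\psi(y^N)]\to\E[g(z)\psi(y)]
\]
whenever $g(z)$ is integrable and $\psi$ is bounded and continuous.
Taking $g$ to be the indicator of either side of $t$ gives (b).
For continuous, compactly supported $\psi\ge0$, we get $\E[(\E[T\mid z]-y)\psi(y)]\ge0$, which is (c).
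For bounded $g\ge0$ and any $B>0$, uniform integrability gives
\[
\E[g(z)\max\{y,-B\}]=\lim_N\E[g(z)\max\{y^N,-B\}]\ge\E[g(z)z].
\]
Letting $B\to\infty$ gives (a).

Finally, if $z,T,t\in[0,1]$, then $y\le1$ by (c), and replacing $y$ with $y_+$ preserves (a)--(c).
\QED

\subsection*{Proof of Theorem~\ref{thm_main}}

The next lemma shows that all agents' recommendations can be garbled at once.
It allows for an error $\varepsilon$, which is used in the proof of Theorem~\ref{thm_alg}.

\begin{lemma}\label{lem_repair}
Let $(z,\theta)$ be an outcome with $\E h_{is}(z,\theta)\ge-\varepsilon$ for all $i$ and $s$.
Suppose that $\varepsilon=0$ or that $z$ has finite support.
Then there are conditionally independent garblings $y_i\in[0,1]$ of the $z_i$ such that $\E v(y,\theta)\ge\E v(z,\theta)$ and
\[
\E\bigl(y_i-\E[T_i(y_{-i},\theta)\mid y_i]\bigr)_+\le\varepsilon,\qquad\forall i\in[n].
\]
\end{lemma}

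\begin{proof}
Let $m_i(z_i)=\E[T_i(z_{-i},\theta)\mid z_i]$.
If $\varepsilon=0$, put $\tilde m_i=m_i$.
Otherwise, go through the values of $z_i$ from the highest to the lowest.
At each value, raise $m_i$ by the least amount that makes the tail sum starting there nonnegative, and call the result $\tilde m_i$.
Since the preceding tail sum is already nonnegative, $m_i$ is never raised above the current value of $z_i$.
Hence $m_i\le\tilde m_i\le1$.
The total increase is $\E[\tilde m_i-m_i]=\max_s(\E h_{is})_-\le\varepsilon$.

Apply Lemma~\ref{lem_noise} to $(z_i,\tilde m_i(z_i))$ with threshold $t_i$, drawing independently across $i$.
Given $(z,\theta)$, each $y_j$ has mean at least $z_j$ and lies in the same one of the intervals $[0,t_j]$ and $[t_j,1]$ as $z_j$.
Jensen's inequality and monotonicity, applied one coordinate at a time, give $\E[f(y,\theta)\mid z,\theta]\ge f(z,\theta)$ for every regular $f$.
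This proves the claim about $v$.
Since $y_i$ is independent of $y_{-i}$ given $(z,\theta)$, it also gives $\E[T_i(y_{-i},\theta)\mid z,\theta,y_i]\ge T_i(z_{-i},\theta)$.
Therefore
\[
\E[T_i(y_{-i},\theta)\mid y_i]\ge\E[m_i(z_i)\mid y_i]\ge y_i-\E[\tilde m_i(z_i)-m_i(z_i)\mid y_i],
\]
and the remaining claim follows.
\end{proof}

\emph{Step 1: the relaxed problem has a solution.}
The set $\mathcal O$ of outcomes is convex and weakly compact.
If $f$ is bounded, Borel, and continuous in $x$, then $\E f$ is continuous on $\mathcal O$.
Indeed, the map $\theta\mapsto f(\cdot,\theta)$ can be approximated in $L^1(\mu;C([0,1]^n))$ by bounded continuous maps.
A regular $f$ is the decreasing limit of the functions $\int_{[0,1]^n}f((x+u/N)\wedge\1,\theta)\,du$, which are continuous in $x$.
It follows that, for each $\lambda$ as in \eqref{D}, both terms of
\[
\mathcal L(\pi,\lambda)=\E_\pi v+\sum_i\E_\pi[\lambda_i(x_i)(T_i-x_i)]
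\]
are upper semicontinuous in $\pi\in\mathcal O$.

Each $\lambda_i$ is a nonnegative mixture of the indicators $\1\{x_i\ge s\}$, and each indicator is a bounded pointwise limit of such $\lambda_i$.
So $\pi$ is tail-obedient if and only if the second term is nonnegative for all $\lambda$.
The tail-obedient outcomes thus form a compact set, which contains $x=0$.
Hence $\E v$ attains a maximum $v^{\rm r}$ on this set.

\emph{Step 2: problem \eqref{P}.}
Equilibrium outcomes are tail-obedient, so $v^{\rm p}\le v^{\rm r}$.
Conversely, given a tail-obedient outcome $(z,\theta)$, send the signals $y_i$ of Lemma~\ref{lem_repair} with $\varepsilon=0$.
By Lemma~\ref{lem_sub}, there is an equilibrium $x\ge y$, and $\E v(x,\theta)\ge\E v(y,\theta)\ge\E v(z,\theta)$.
Hence $v^{\rm p}=v^{\rm r}$, and the supremum in \eqref{P} is attained.

\emph{Step 3: problem \eqref{C}.}
Concavity follows from Lemma~\ref{lem_rearr}.
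By the same lemma, applied state by state, the conditional marginals of a tail-obedient outcome are feasible in \eqref{C} and have at least as high a value.
Conversely, the comonotone coupling of a feasible $\nu$ is a tail-obedient outcome with the same value as $\nu$.
So \eqref{C} has maximum $v^{\rm r}$, and Step 2 shows that the construction in the theorem is optimal.

\emph{Step 4: problem \eqref{D}.}
The function $\mathcal L$ is affine and upper semicontinuous in $\pi$ on a compact convex set.
It is affine and continuous in $\lambda$ on a convex cone with the supremum norm.
By Sion's minimax theorem,
\[
v^{\rm r}=\max_\pi\inf_\lambda\mathcal L=\inf_\lambda\max_\pi\mathcal L .
\]
The maximand in \eqref{D} is right-continuous in $x$, so its maximum equals its supremum over the countably many rational points.
Nearly maximizing points can therefore be selected measurably in $\theta$, and $\max_\pi\mathcal L$ equals the expectation in \eqref{D}.
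\QED

\subsection*{Proof of Theorem~\ref{thm_alg}}

Let $M=\lceil2L/\varepsilon\rceil$ and $\Gamma_i=\{0,1/M,\ldots,1\}\cup\{t_i\}$.
Let $(x^*,\theta)$ be an optimal equilibrium outcome, and round each $x_i^*$ down to $z_i^*\in\Gamma_i$.
For $s\in\Gamma_i$, the events $\{z_i^*\ge s\}$ and $\{x_i^*\ge s\}$ coincide.
In particular, no threshold is crossed, and so
\begin{equation}\label{eq_round}
\E v(z^*,\theta)\ge v^{\rm p}-\varepsilon/2,\qquad
\E h_{is}(z^*,\theta)\ge-\varepsilon/2,\quad\forall i,\ \forall s\in\Gamma_i .
\end{equation}

\emph{The procedure.}
Let $N=\lceil8\varepsilon^{-2}\ln(2n(M+2)/\varepsilon)\rceil$.
Insert the true state at a uniformly random position $\kappa$ among $N-1$ samples.
The resulting list $\theta^1,\ldots,\theta^N$ is i.i.d.\ and independent of $\kappa$.
Using only the list, solve
\begin{equation}\label{eq_emp}
\max\ \frac1N\sum_{r=1}^N\hat v(\nu^r,\theta^r)
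\quad\text{subject to}\quad
\frac1N\sum_{r=1}^N\hat h_{is}(\nu^r,\theta^r)\ge-\varepsilon,\quad\forall i,\ \forall s\in\Gamma_i,
\end{equation}
over distributions $\nu_i^r$ on $\Gamma_i$.
Point masses at zero are always feasible.
Draw $z$ from the comonotone coupling of $\nu^\kappa$.
Conditional on the list, $(z,\theta)$ is an outcome for the empirical prior that satisfies the hypothesis of Lemma~\ref{lem_repair}.
Send agent $i$ the signal $y_i$ given by that lemma, and nothing else.

\emph{Value.}
Attach to the $\theta^r$ independent draws $z^{*r}$ from the conditional law of $z^*$.
Since $|h_{is}|\le1$, Hoeffding's inequality and \eqref{eq_round} show that the point masses at the $z^{*r}$ are infeasible in \eqref{eq_emp} with probability at most $n(M+2)e^{-N\varepsilon^2/8}\le\varepsilon/2$.
As $v\in[0,1]$, the expected value of \eqref{eq_emp} is at least $v^{\rm p}-\varepsilon$.
By Lemma~\ref{lem_repair}, so is $\E v(y,\theta)$.

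\emph{Incentives.}
For every Borel set $B$, Lemma~\ref{lem_repair} gives
\[
\E[(y_i-T_i(y_{-i},\theta))\1\{y_i\in B\}]\le\varepsilon
\]
conditional on the list, and hence unconditionally.
Take $B$ to be the set where $y_i>\E[T_i(y_{-i},\theta)\mid y_i]$.
Lemma~\ref{lem_sub} then yields an $\varepsilon$-equilibrium $x\ge y$, whose value is at least $v^{\rm p}-\varepsilon$.

\emph{Running time.}
Replace each term $\hat v$ or $\hat h_{is}$ in \eqref{eq_emp} by a variable in $[-1,1]$ that is bounded above by that term.
By Lemma~\ref{lem_rearr}, this gives a linear program with polynomially many variables, constraints of polynomial length, and a polynomial-time separation oracle.
The ellipsoid method solves any such program in polynomial time \citep{gls1988}.
Each comonotone coupling has at most $n(M+2)$ support points.
So the inputs to Lemmas~\ref{lem_repair} and~\ref{lem_finite}, and then the garblings, can be computed in polynomial time.

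If $\mu$ is a finite list, use its states and probabilities in \eqref{eq_emp} in place of the sample.
By \eqref{eq_round} and Lemma~\ref{lem_rearr}, the value is at least $v^{\rm p}-\varepsilon/2$.
The rest of the argument is unchanged.
\QED

\section{Proofs for network games}

\subsection*{Proof of Corollary~\ref{cor_linear}}

Equilibrium actions lie in $\prod_i[-k_i,k_i]$ by \eqref{eq_bound}.
The returns $\phi_i$ map this box into itself, because $\1+Gk=k$.
Every equilibrium has $\E a=(I-G)^{-1}\E\theta$.
We may thus replace $v$ by $v(a,\theta)-v(0,\theta)+L\sum_ia_i$, which shifts all equilibrium values by the same constant.
The new objective is nondecreasing and is bounded in absolute value by $(n+1)LK$.

Rescale it to $[0,1]$, and put $x_i=(a_i+k_i)/(2k_i)$.
The Basic Assumption now holds, and the objective and the returns are all $1$-Lipschitz in $x$.
The rescaled network has weights $g_{ij}k_j/k_i$, with row sums $1-1/k_i\le1-1/K$.

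Apply Theorem~\ref{thm_alg} with accuracy $\delta$.
Let $x$ be the resulting $\delta$-equilibrium, and let $x^\circ$ be the exact equilibrium under the same signals.
The distance $d=\max_i\E|x_i-x_i^\circ|$ satisfies $d\le\delta+(1-1/K)d$, so $d\le K\delta$.
In rescaled units, the value of $x^\circ$ is therefore at least $v^{\rm p}-(1+nK)\delta$.
For a finite list, the same argument places the value of \eqref{eq_emp} between $v^{\rm p}-\delta$ and $v^{\rm p}+nK\delta$.
It suffices to take $\delta\le\varepsilon/(2(n+1)LK(1+nK))$.
\QED

\subsection*{Proof of Proposition~\ref{prop_hard}}

The following restriction of exact cover is NP-complete \citep{gonzalez1985}.
Given an $n\times n$ zero-one matrix $H$ with three ones in every row and column, decide whether $Hz=\1$ for some $z\in\{0,1\}^n$.

Let $J=H^\top H-3I$, which is nonnegative with zero diagonal and row sums $6$.
Denote the common state by $\omega=\pm1$, and the Euclidean norm by $|\cdot|$.
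For $\beta\in\{-1/9,1/9,0\}$, put $G=\beta J$ and $\alpha=1/(1-3\beta)$.
Given an equilibrium $a$, define
\[
r=Ha-2\alpha\omega\1,\qquad\Delta=\E|r|^2 .
\]
The equilibrium conditions read
\begin{equation}\label{eq_H}
(1+3\beta)a_i=\E[\omega+\beta(H^\top Ha)_i\mid\eta_i].
\end{equation}
Multiplying by $a_i$ and summing gives $(1+3\beta)\E|a|^2=\E[\omega\1^\top a]+\beta\E|Ha|^2$.
Also, $\Delta=\E|Ha|^2-12\alpha\E[\omega\1^\top a]+4\alpha^2n$.
Combining these two identities gives one instance for each case:
\[
\begin{array}{llll}
\text{i)}&\beta=-1/9,&v=|a|^2,&\E v=3n/8-\Delta/6;\\[2pt]
\text{ii)}&\beta=1/9,&v=-|a-\tfrac98\omega\1|^2,&\E v=-33n/64-\Delta/12;\\[2pt]
\text{iii)}&\beta=0,&v=9|a|^2-a^\top Ja,&\E v=4n-\Delta.
\end{array}
\]
The last objective is convex because $J$ has spectral radius $6$.
It suffices to show that $\Delta=0$ is attainable if an exact cover exists, and that $\Delta\ge10^{-4}/n$ in every equilibrium otherwise.

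Suppose that $Hz=\1$.
Reveal $\omega$ to the agents with $z_i=0$ and nothing to the others.
The profile $a=\alpha\omega(\1-z)$ has $r=0$.
It satisfies \eqref{eq_H}, because $1+6\alpha\beta=(1+3\beta)\alpha$.

Now suppose that there is no exact cover, and take any equilibrium.
Let $\xi_i=\E[\omega\mid\eta_i]$, and write $\|\cdot\|$ for the $L^2$ norm of a random vector.
By \eqref{eq_H},
\[
a_i-\alpha\xi_i=\frac{\beta}{1+3\beta}\E[(H^\top r)_i\mid\eta_i].
\]
The coefficient is at most $1/6$ in absolute value, and $H$ has operator norm $3$.
Hence $\|a-\alpha\xi\|\le\|r\|/2$, and $\alpha\|H\xi-2\omega\1\|\le\frac52\|r\|$.
Put $p=\omega\xi\in[-1,1]^n$ and $e=Hp-2\cdot\1$.
Since $\alpha\ge3/4$, we have $\|e\|\le4\sqrt\Delta$.

We show that $p$ is close to a zero-one vector.
If $H_{li}=1$, then $e_l\le p_i$, so $(p_i)_-\le|e_l|$.
Summing over these pairs gives $\sum_i(p_i)_-\le|e|_1$.
Next, $\E p_i=\E\xi_i^2=\E p_i^2$, so $p_i(1-p_i)$ has mean zero and
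\[
\E|p_i(1-p_i)|=2\E\bigl(p_i(1-p_i)\bigr)_-\le4\E(p_i)_- .
\]
Let $q_i\in\{0,1\}$ be nearest to $p_i$.
Then $|p_i-q_i|\le2|p_i(1-p_i)|$, so $\E|p-q|_1\le8\E|e|_1$.
Since $\1-q$ is never an exact cover,
\[
1\le\E|Hq-2\cdot\1|_1\le\E|e|_1+3\E|p-q|_1\le25\E|e|_1\le100\sqrt{n\Delta}.
\]
Thus $\Delta\ge10^{-4}/n$.
\QED

\subsection*{Proof of Proposition~\ref{prop_welfare}}

Equilibrium outcomes are exactly the square-integrable distributions of $(a,\theta)$ with $\theta\sim\mu$ and $\E[\phi_i\mid a_i]=a_i$ for all $i$.
On this convex set, twice the objective equals $\sum_iw_i\E a_i^2=\E W$, where $W(a,\theta)=\sum_iw_ia_i\phi_i(a_{-i},\theta)$.

\emph{Part i).}
Suppose that $\theta_i$ is not almost surely a function of $a$.
Let $\sigma$ be the sign of $\theta_i-\E[\theta_i\mid a]$, and let $\zeta=(\sigma-\E[\sigma\mid a])/2$.
Then $|\zeta|\le1$, $\E[\zeta\mid a]=0$, and $\E[\zeta\theta_i]>0$.
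Tell each agent $j$ her action $a_j$, and also show agent $i$ a random sign $\xi$ with $\E[\xi\mid a,\theta]=\zeta$.
This sign is fair and independent of $a$, so
\[
\E[\phi_i\mid a_i,\xi]=a_i+\xi D,\qquad\text{where }D=\E[\zeta\theta_i\mid a_i].
\]
Let agent $i$ play $a_i+\xi D$.
Since $\E[\xi D\mid a]=0$, the other agents' best responses are unchanged.
This is an equilibrium in which $\E a_i^2$ has risen by $\E D^2>0$, so the original outcome was not optimal.

\emph{Part ii).}
Write $\theta=\theta^B+(\theta-\theta^B)$.
By \eqref{eq_bound}, every equilibrium action is the sum of a variable bounded by $KB$ and one whose $L^2$ norm vanishes as $B\to\infty$, uniformly over information structures.
Equilibrium outcomes are therefore tight, and $|a|^2$ is uniformly integrable over them.
The objective and the conditions $\E[(\phi_i-a_i)\psi(a_i)]=0$, for bounded continuous $\psi$, then pass to weak limits.
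So an optimum exists.

Suppose that the support of an optimum contains $(a,\theta)$ and $(a',\theta')$ with $\theta_j<\theta_j'$ for all $j$ and $a_i>a_i'$ for some $i$.
Choose bounded open neighborhoods of these points such that the same inequalities hold for every pair drawn from them.
The neighborhoods are disjoint and have positive probability.
Remove equal small multiples of the two conditional distributions, and pair them independently.
Replace each pair by $(a\wedge a',\theta)$ and $(a\vee a',\theta')$, and call the new outcome $(z,\theta)$.

This operation preserves $\mu$ and the marginal of each action.
For any $j$ and any nondecreasing $\lambda$, it weakly raises the sum of $\lambda(a_j)\phi_j$ over each pair.
This is because $\theta_j<\theta_j'$ and each $g_{jl}\lambda(a_j)a_l$ is supermodular.
The increase is strict when $j=i$ and $\lambda$ is the identity.
Hence $\E W(z,\theta)$ exceeds its optimal value, each pair $(z_j,\phi_j(z_{-j},\theta))$ satisfies the hypothesis of Lemma~\ref{lem_noise}, and $\E\phi_j(z_{-j},\theta)=\E z_j$.

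Apply Lemma~\ref{lem_noise} independently to each agent, with any threshold.
Then $\E\phi_j(z_{-j},\theta)\ge\E y_j\ge\E z_j$, so (a) and (c) hold with equality.
In particular, $y_j$ is square-integrable.
By linearity and conditional independence,
\[
\E[\phi_j(y_{-j},\theta)\mid y_j]=\E[\phi_j(z_{-j},\theta)\mid y_j]=y_j
\quad\text{and}\quad
\E W(y,\theta)=\E W(z,\theta).
\]
Thus $(y,\theta)$ is a strictly better equilibrium outcome, a contradiction.

\emph{Part iii).}
Let $\Sigma$ be the support of an optimum, and define the extended-real function
\[
F_i(\theta)=\sup\{a_i:(a,\theta')\in\Sigma,\ \theta'\le\theta\}.
\]
It is nondecreasing, and it is Borel because the sets $\{F_i>c\}$ are $\sigma$-compact.
By part ii), every $(a,\theta)\in\Sigma$ satisfies
\[
\lim_{s\downarrow0}F_i(\theta-s\1)\le a_i\le F_i(\theta).
\]
On each line parallel to $\1$, the two bounds differ at no more than countably many points.
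By Fubini's theorem, they agree Lebesgue-almost everywhere.
So $a_i=F_i(\theta)$ almost surely, and every optimum is noise-free.
The average of two optima is optimal and hence noise-free, which forces them to coincide.
\QED

\end{document}
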